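\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Surface superconductivity by Sturm comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Between the second and third critical fields, the Ginzburg-Landau energy is
given to leading order by a one-dimensional functional, provided that a family
of Schr\"odinger operators on the half-line satisfies a certain lower bound.
Fournais, Helffer and Persson verified this bound on part of the interval,
partly by numerical means. We prove it on the whole interval with three
Wronskian identities. The proof needs neither numerics nor the cost function
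of Correggi and Rougerie.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A Type II superconductor in an applied field between $H_{C_2}$ and $H_{C_3}$
is superconducting only in a thin layer along its boundary. For a smooth,
bounded and simply connected cross section $\Omega\subset\mathbb R^2$, its
state minimizes the Ginzburg-Landau functional
\[
\mathcal E[\psi,\mathbf A]=\int_\Omega|(\nabla-i\kappa H\mathbf A)\psi|^2
-\kappa^2|\psi|^2+\frac{\kappa^2}{2}|\psi|^4
+(\kappa H)^2|\curl\mathbf A-1|^2\,dx .
\]
For large $\kappa$ the regime in question is $H=b\kappa$ with
$1<b<\Theta_0^{-1}$. Here $\Theta_0$ is the de Gennes constant, that is, the
infimum over $\nu\in\mathbb R$ of the lowest Neumann eigenvalue of
$-\frac{d^2}{dt^2}+(t-\nu)^2$ on $\mathbb R^+$. Pan~\cite{Pan} showed that for
each such $b$ there is a constant $E_b$ with
\[
\inf\mathcal E=-\sqrt{\kappa H}\,E_b\,|\partial\Omega|+o(\kappa),
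\qquad\kappa\to\infty .
\]

To identify $E_b$ one puts $\lambda=b^{-1}$ and considers, for
$z\in\mathbb R$, the functional
\[
\mathcal F_{z,\lambda}(\phi)=\int_0^{+\infty}|\phi'|^2+(t-z)^2|\phi|^2
+\frac\lambda2|\phi|^4-\lambda|\phi|^2\,dt
\]
on $\mathcal B^1=\{\phi\in H^1(\mathbb R^+):t\phi\in L^2(\mathbb R^+)\}$. We
call $(\zeta,f)$ a \emph{minimizing pair} if $f\geq0$ and $(\zeta,f)$ minimizes
$(z,\phi)\mapsto\mathcal F_{z,\lambda}(\phi)$ over
$\mathbb R\times\mathcal B^1$. Such pairs exist for $\Theta_0<\lambda\leq1$,
see Proposition~\ref{prop:exist}. Given one, let $\lambda_1(\nu)$ be the lowest
eigenvalue of
\[
\mathfrak k_\lambda(\nu)=-\frac{d^2}{dt^2}+(t-\nu)^2+\lambda f(t)^2
\]
in $L^2(\mathbb R^+)$, with the Neumann condition at $0$. Almog and Helffer
reduced the computation of $E_b$ to a property of this eigenvalue.

\begin{theorem}[\cite{AH}, {\cite[Chapter~14]{FH}}]\label{thm:AH}
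Let $\Theta_0<\lambda<1$. If some minimizing pair $(\zeta,f)$ satisfies
\begin{equation}\label{eq:cond}
\inf_{\nu\in\mathbb R}\lambda_1(\nu)\geq\lambda,
\end{equation}
then $E_{\lambda^{-1}}=\frac\lambda2\|f\|_4^4$.
\end{theorem}

They also verified~\eqref{eq:cond} for $\lambda$ close to $\Theta_0$. Fournais,
Helffer and Persson~\cite{FHP} proved it for $\Theta_0\leq\lambda\leq0.8$. For
$\Theta_0<\lambda\leq1$ they showed that $\lambda_1(\nu)\geq\lambda$ when
$\nu\leq1.33$, and that $\zeta$ is a non-degenerate local minimum. Their proof
combines Temple's inequality with virial identities, norm bounds on $f$,
estimates on the second de Gennes eigenvalue, and numerical computations.

The formula for $E_b$ was later obtained for all $b\in\,]1,\Theta_0^{-1}[$ by
Correggi and Rougerie~\cite{CR}; see also~\cite{CR2} and the
survey~\cite{CDR}. They divide the order parameter by $f$, introduce the
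potential $F(t)=2\int_0^t(s-\zeta)f(s)^2\,ds$, and integrate by parts to make
the vorticity appear. After showing that $F\leq0$, they bound the excess energy
from below by a Dirichlet integral weighted by the \emph{cost function}
$f^2+F$. This function is then shown to be non-negative by means of a first
integral of the non-linear equation for $f$. Applied to a single tangential
Fourier mode, their argument also gives~\eqref{eq:cond} for all
$\lambda\leq1$, and it is the simplest earlier route to~\eqref{eq:cond} that we
know of.

\subsection{Main results}
We give a direct proof of the two theorems below. Together they contain the
main results of~\cite{FHP}, which are Theorems~1.5 and~1.7 there. (The endpoint
$\lambda=\Theta_0$ of~\eqref{eq:cond} needs no proof, since
$\lambda f^2\geq0$.)

\begin{theorem}\label{thm:main}
Let $\Theta_0<\lambda\leq1$ and let $(\zeta,f)$ be any minimizing pair. Then
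$\lambda_1(\zeta)=\lambda$, and the following hold.
\begin{itemize}
\item[(i)] $\lambda_1(\nu)>\lambda$ for every $\nu\neq\zeta$. In
particular~\eqref{eq:cond} is satisfied.
\item[(ii)] There is $c_\lambda>0$ such that
$\lambda_1(\nu)\geq\lambda+c_\lambda(\nu-\zeta)^2$ for $|\nu-\zeta|\leq1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:large}
Let $\lambda>\Theta_0$ and $z\in\mathbb R$, and suppose that $f_{z,\lambda}$ is
a positive minimizer of $\mathcal F_{z,\lambda}$. Denote by $\lambda_1(\nu;z)$
the lowest Neumann eigenvalue of
$-\frac{d^2}{dt^2}+(t-\nu)^2+\lambda f_{z,\lambda}^2$ on $\mathbb R^+$. Then
$\lambda_1(\nu;z)>1$ for all sufficiently large $\nu$, and
$\lambda_1(\nu;z)\to1$ as $\nu\to+\infty$.
\end{theorem}

Theorem~\ref{thm:main} comes from one identity. Put $\delta=\nu-\zeta$ and
$h=-f'-(t-\zeta)f$, and let $v$ be the ground state of
$\mathfrak k_\lambda(\nu)$ with $v(0)=f(0)$. Testing the equation for $v$
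against $e^{\delta t}f$ gives
\begin{equation}\label{eq:key}
\bigl(\lambda_1(\nu)-\lambda\bigr)\int_0^{+\infty}e^{\delta t}fv\,dt
=2\delta\int_0^{+\infty}h\,\bigl(e^{\delta t}v-f\bigr)\,dt .
\end{equation}
Sturm comparison of $f$ with a Gaussian shows that $h>0$, and Sturm comparison
of $f$ with $v$ shows that $v-f$ has the sign of $\delta$. So the right-hand
side is positive for $\delta\neq0$. The comparison with a Gaussian also gives
Theorem~\ref{thm:large}, which in~\cite{FHP} relies on Temple's inequality,
two-sided decay estimates and tunnelling asymptotics.

\begin{remark}
In view of~\cite{CR}, what is new here is the proof and not the range of
$\lambda$. The function $h$ is implicit in~\cite{CR}, because the derivative of
the cost function is $-2fh$. We use no cost function, no splitting of the
energy and no first integral. In fact the argument is linear: the particular
form of the potential $\lambda f^2$ plays no role. The Wronskian technique
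itself goes back to Sturm.
\end{remark}

Section~\ref{sec:linear} contains the comparison with a Gaussian. In
Section~\ref{sec:nonlinear} we apply it to the minimizers of
$\mathcal F_{z,\lambda}$ and obtain Theorem~\ref{thm:large}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\section{The linear problem}\label{sec:linear}

\subsection{Standard facts}
In this section $W$ is any continuous, strictly positive function on
$[0,+\infty[$ which tends to $0$ at infinity, and $\lambda_1(\nu)$ is the
lowest eigenvalue of the Neumann realization of
\[
-\frac{d^2}{dt^2}+(t-\nu)^2+W(t).
\]
This operator has form domain $\mathcal B^1$ and compact resolvent. The
eigenvalue $\lambda_1(\nu)$ is simple, and it is the only one with a positive
eigenfunction. By a \emph{ground state} we mean such an eigenfunction. It
belongs to $\mathcal B^1\cap C^2$ and is strictly positive on $[0,+\infty[$.
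The $L^2$-normalized ground state depends continuously on $\nu$ in $L^2$, see
\cite[Chapter~VII, \S4]{Kato}.

All Wronskians below are integrable and have integrable derivatives, so they
tend to $0$ at infinity.

\subsection{Comparison with a Gaussian}
Let $g_\nu(t)=e^{\nu t-t^2/2}$. Then
$g_\nu''=\bigl((t-\nu)^2-1\bigr)g_\nu$ and $g_\nu(0)=1$.

\begin{lemma}\label{lem:gauss}
Suppose that $\mu:=\lambda_1(\nu)\leq1$. Let $v$ be a ground state and put
$h=-v'-(t-\nu)v$. Then, for some constant $C$,
\begin{equation}\label{eq:hpos}
0<h\leq Cg_\nu,\qquad v\leq v(0)g_\nu,
\end{equation}
and
\begin{equation}\label{eq:zero}
\nu v(0)\geq\int_0^{+\infty}Wg_\nu v\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The Wronskian $g_\nu'v-g_\nu v'=g_\nu h$ has derivative $-(1-\mu+W)g_\nu v$.
Hence
\begin{equation}\label{eq:wronsk1}
g_\nu(t)h(t)=\int_t^{+\infty}(1-\mu+W)\,g_\nu v\,ds>0 .
\end{equation}
Since $h(0)=\nu v(0)$, taking $t=0$ gives~\eqref{eq:zero}. Next,
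$(v/g_\nu)'=-h/g_\nu<0$, so $v\leq v(0)g_\nu$. Inserting this
in~\eqref{eq:wronsk1} and using $g_\nu(t+s)\leq g_\nu(t)g_\nu(s)$ for
$s,t\geq0$, we get $g_\nu h\leq Cg_\nu^2$.
\end{proof}

\subsection{Large values of $\nu$}

\begin{proposition}\label{prop:large}
We have $\lambda_1(\nu)>1$ for all sufficiently large $\nu$, and
$\lambda_1(\nu)\to1$ as $\nu\to+\infty$.
\end{proposition}

\begin{proof}
Suppose that $\nu\geq2$ and $\lambda_1(\nu)\leq1$, and let $v$ be a ground
state. On $[0,1]$ we have $(t-\nu)^2\geq1$, so $v''\geq0$ there. As $v'(0)=0$,
inequality~\eqref{eq:zero} yields
\begin{equation}\label{eq:convex}
v\geq v(0)\ \text{ on }[0,1],\qquad\text{and hence}\qquad
\nu\geq e^{(\nu-1)/2}\int_{1/2}^1W\,dt .
\end{equation}
The last inequality fails for large $\nu$, which proves the first claim. For
the second, the trial state $g_\nu$ and dominated convergence give
\[
\lambda_1(\nu)\leq
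\frac{\int_{-\nu}^{+\infty}\bigl(2x^2+W(x+\nu)\bigr)e^{-x^2}\,dx}
{\int_{-\nu}^{+\infty}e^{-x^2}\,dx}\longrightarrow1 .\qedhere
\]
\end{proof}

\section{The non-linear problem}\label{sec:nonlinear}

\subsection{Preliminaries}
Let $f\geq0$ be a minimizer of $\mathcal F_{z,\lambda}$ which is not
identically zero. It solves the Euler-Lagrange equation
\begin{equation}\label{eq:EL}
-f''+(t-z)^2f+\lambda f^3=\lambda f,\qquad f'(0)=0 .
\end{equation}
A zero of $f$ would be a double zero, so $f>0$ by Cauchy uniqueness. Also
$f\to0$ at infinity, since $f\in H^1$. Thus Section~\ref{sec:linear} applies
with $W=\lambda f^2$, and~\eqref{eq:EL} says that $f$ is a ground state for
$\nu=z$, with eigenvalue $\lambda$. Multiplying~\eqref{eq:EL} by $f$ and
integrating, we find
\begin{equation}\label{eq:energy}
\mathcal F_{z,\lambda}(f)=-\frac\lambda2\|f\|_4^4 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
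Apply Proposition~\ref{prop:large} with $W=\lambda f_{z,\lambda}^2$.
\end{proof}

\subsection{Minimizing pairs}
For $\lambda>\Theta_0$, a small multiple of a de Gennes ground state with
eigenvalue less than $\lambda$ has negative energy. Therefore any minimizing
pair $(\zeta,f)$ has $f>0$ and $\lambda_1(\zeta)=\lambda$. Moreover, the
quadratic polynomial $z\mapsto\mathcal F_{z,\lambda}(f)$ is minimal at $\zeta$,
so
\begin{equation}\label{eq:moment}
\int_0^{+\infty}(t-\zeta)f^2\,dt=0 .
\end{equation}

The existence of a minimizing pair is known~\cite{FHP} and is not used in the
proof of Theorem~\ref{thm:main}. We include a proof for completeness.

\begin{proposition}\label{prop:exist}
A minimizing pair exists for every $\lambda\in\,]\Theta_0,1]$.
\end{proposition}

\begin{proof}
Completing the square in $|\phi|^2$ gives
\[
\mathcal F_{z,\lambda}(\phi)\geq\|\phi\|_{H^1}^2
+\tfrac12\|(t-z)\phi\|_2^2-C_\lambda,
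\]
and $\mathcal B^1$ is compactly embedded in $L^2$. So the direct method gives a
non-negative minimizer when $z$ is fixed or ranges over a compact interval. Let
$m(z)=\min\mathcal F_{z,\lambda}$. As $\inf m<0$, it suffices to show that
$m(z)=0$ for $z\leq0$ and that $m(z)\to0$ as $z\to+\infty$.

Suppose that $m(z)<0$, with minimizer $f>0$. Lemma~\ref{lem:gauss}
and~\eqref{eq:energy} give
\[
zf(0)^2\geq\lambda\int_0^{+\infty}f(0)g_zf^3\,dt\geq\lambda\|f\|_4^4=-2m(z).
\]
In particular $z>0$. If $z\geq2$, then
$z\geq\frac\lambda2e^{(z-1)/2}f(0)^2$ by~\eqref{eq:convex}, and so
$|m(z)|\leq\lambda^{-1}z^2e^{-(z-1)/2}$.
\end{proof}

\section{The lowest eigenvalue of $\mathfrak k_\lambda(\nu)$}\label{sec:main}

Fix $\lambda\in\,]\Theta_0,1]$ and a minimizing pair $(\zeta,f)$, and put
$h=-f'-(t-\zeta)f$. Since $\lambda_1(\zeta)=\lambda\leq1$,
Lemma~\ref{lem:gauss} shows that $h>0$ and that $f$ and $h$ are bounded by a
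multiple of $g_\zeta$. For $\nu\neq\zeta$ we write $\delta=\nu-\zeta$ and
$\mu=\lambda_1(\nu)$, and we let $v$ be the ground state of
$\mathfrak k_\lambda(\nu)$ with $v(0)=f(0)$.

\subsection{Comparison of two ground states}

\begin{lemma}\label{lem:sturm}
We have $\delta(v-f)\geq0$ on $[0,+\infty[$.
\end{lemma}

\begin{proof}
The Wronskian $w=fv'-f'v$ vanishes at $0$ and at infinity, and
\[
\delta w'=\bigl[\delta(\lambda-\mu+\delta^2)-2\delta^2(t-\zeta)\bigr]fv .
\]
The bracket is a decreasing function of $t$. Hence $\delta w$ first increases
and then decreases, which forces $\delta w\geq0$. Thus $\delta v/f$ is
non-decreasing, and its value at $0$ is $\delta$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $u=e^{\delta t}f$ satisfies
\[
-u''+\bigl[(t-\nu)^2+\lambda f^2\bigr]u=\lambda u+2\delta e^{\delta t}h,
\qquad u'(0)=\delta f(0).
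\]
By~\eqref{eq:hpos}, $u$, $u'$ and $u''$ decay faster than any exponential.
Integrating $(u'v-uv')'=(\mu-\lambda)uv-2\delta e^{\delta t}hv$ over
$\mathbb R^+$, we obtain
\[
(\mu-\lambda)\int_0^{+\infty}uv\,dt
=2\delta\int_0^{+\infty}e^{\delta t}hv\,dt-\delta f(0)^2 .
\]
By~\eqref{eq:moment}, $2\int_0^{+\infty}hf\,dt=-2\int_0^{+\infty}ff'\,dt=f(0)^2$,
so this is the identity~\eqref{eq:key}. Since $h>0$ and $\delta f\leq\delta v$,
it follows that
\begin{equation}\label{eq:lower}
(\mu-\lambda)\int_0^{+\infty}e^{\delta t}fv\,dt
\geq2\int_0^{+\infty}\delta\bigl(e^{\delta t}-1\bigr)hv\,dt>0 .
\end{equation}
This proves (i).

Inequality~\eqref{eq:lower} is homogeneous in $v$, so it also holds for the
$L^2$-normalized ground state $v_\nu$. For $|\delta|\leq1$ we have
$\delta(e^{\delta t}-1)\geq\delta^2te^{-t}$ and $e^{\delta t}\leq e^t$. Hence,
by the Cauchy-Schwarz inequality,
\[
\lambda_1(\nu)-\lambda\geq\frac{2\delta^2}{\|e^tf\|_2}
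\int_0^{+\infty}te^{-t}h\,v_\nu\,dt .
\]
The last integral is a positive continuous function of $\nu$, so it has a
positive minimum on $[\zeta-1,\zeta+1]$. This proves (ii).
\end{proof}

\subsection{Consequences}

\begin{corollary}
For $\Theta_0<\lambda\leq1$ the minimizing pair $(\zeta,f)$ is unique. For
$\Theta_0<\lambda<1$ one has $E_{\lambda^{-1}}=\frac\lambda2\|f\|_4^4$.
\end{corollary}

\begin{proof}
Write $|\phi|^4=(|\phi|^2-f^2)^2+2f^2|\phi|^2-f^4$. With~\eqref{eq:energy} this
gives
\begin{equation}\label{eq:square}
\mathcal F_{z,\lambda}(\phi)-\mathcal F_{\zeta,\lambda}(f)
\geq\bigl(\lambda_1(z)-\lambda\bigr)\|\phi\|_2^2
+\frac\lambda2\bigl\||\phi|^2-f^2\bigr\|_2^2 .
\end{equation}
By Theorem~\ref{thm:main}(i), the left-hand side can vanish only if $|\phi|=f$
and $z=\zeta$. The formula for $E_{\lambda^{-1}}$ follows from
Theorems~\ref{thm:AH} and~\ref{thm:main}.
\end{proof}

\begin{remark}
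The completion of the square in~\eqref{eq:square} is the device of Almog and
Helffer~\cite{AH}. It also gives the lower bound for the half-cylinder model to
which the Ginzburg-Landau energy is reduced in~\cite{CR}. Indeed, if
$\psi(s,t)$ is $L$-periodic in $s$ up to a constant phase factor, then
$|\psi|^4\geq2f^2|\psi|^2-f^4$, Fourier expansion in $s$ and~\eqref{eq:cond}
show that
\[
\int_0^L\!\!\int_0^{+\infty}|\partial_t\psi|^2+|(i\partial_s+t)\psi|^2
-\lambda|\psi|^2+\frac\lambda2|\psi|^4\,dt\,ds\geq-\frac{\lambda L}{2}\|f\|_4^4,
\]
with equality for $\psi=e^{i\zeta s}f(t)$. We do not address the finer,
curvature-dependent results of~\cite{CR,CR2}.
\end{remark}

\end{document}
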